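\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{conj}{Conjecture}
\newtheorem{cla}{Claim}[section]

\newcommand{\D}{\Delta}
\newcommand{\avd}{\overline{d}}
\newcommand{\phiv}{\varphi}
\newcommand{\phibar}{\bar{\varphi}}
\newcommand{\C}{\mathcal{C}}

\title{A short proof of a lower bound on the average degree of edge-chromatic critical graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A simple graph with maximum degree $\D$ is \emph{edge-$\D$-critical} if its edges cannot be properly colored with $\D$ colors, but those of each proper subgraph can. Vizing conjectured that such a graph on $n$ vertices has average degree $\avd\ge\D-1+\frac3n$. Cao, Chen, Jiang, Liu and Lu passed Woodall's bound $\frac23(\D+2)$ by proving a bound of about $0.69\D$ for $\D\ge56$. We give a short proof that
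\[
\avd\ge\tfrac{7}{10}\D
\]
for every $\D$, which implies their theorem in all of its ranges. The proof quotes only Vizing's Adjacency Lemma. The rest consists of a few explicit Kempe changes, two counting arguments and three discharging rules.
\end{abstract}

{\small \noindent{\it Keywords:} edge-coloring; edge-critical graphs; average degree; Vizing's Adjacency Lemma; discharging}

\section{Introduction}

We consider finite simple graphs. For a graph $G$, write $\D$ for its maximum degree and $\avd(G)$ for its average degree. An \emph{edge-$k$-coloring} of $G$ gives each edge a color from $\{1,\dots,k\}$ so that edges with a common end have different colors. The set of these colorings is $\C^k(G)$, and the \emph{chromatic index} $\chi'(G)$ is the smallest $k$ for which one exists. By Vizing's theorem \cite{viz1}, $\chi'(G)$ is $\D$ or $\D+1$. The graph $G$ is \emph{edge-$\D$-critical} if $\chi'(G)=\D+1$ while every proper subgraph has an edge-$\D$-coloring. In 1968 Vizing predicted that these graphs have almost as many edges as their maximum degree allows.

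\begin{conj}[Vizing \cite{viz3}]
Every edge-$\D$-critical graph $G$ on $n$ vertices satisfies $\avd(G)\ge\D-1+\frac3n$.
\end{conj}

For general $\D$, the bounds of Fiorini \cite{fs}, Haile \cite{hd}, Sanders and Zhao \cite{sz} and Woodall \cite{w1} all have leading term $\frac12\D$. Woodall \cite{w2} then proved
\[
\avd(G)\ge\tfrac23(\D+2)\qquad\text{for }\D\ge15,
\]
and showed by an example that his adjacency lemmas, together with Vizing's, can give no more. The coefficient $\frac23$ was improved in 2017.

\begin{thm}[Cao, Chen, Jiang, Liu and Lu \cite{ccjll}]\label{old}
Every edge-$\D$-critical graph $G$ satisfies
\[
\avd(G)\ge
\begin{cases}
0.69241\D-0.15658 & \text{if }\D\ge66,\\
0.69392\D-0.20642 & \text{if }\D=65,\\
0.68706\D+0.19815 & \text{if }56\le\D\le64.
\end{cases}
\]
\end{thm}

Cao and Chen \cite{cc1,cc2} later obtained $\avd(G)\ge\frac34\D-8$, and bounds of the form $(1-\varepsilon)\D$ when both $\D$ and the minimum degree are large. Their first bound is the stronger one for large $\D$, but it implies Theorem~\ref{old} only for $\D\ge137$. Recently, Chen, Folz and Shan \cite{cfs} verified the conjecture for large dense graphs, and Chen, Ma, Su and Wang \cite{cmsw} proved the sharp bound $\frac23(\D+1)$ for multigraphs. The preprint \cite{two} gives two further bounds for simple graphs. Its full text was not available to us, so we cannot compare its bounds or proofs with ours.

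The purpose of this paper is a simple proof of Theorem~\ref{old}, in the following stronger form.

\begin{thm}\label{main}
Every edge-$\D$-critical graph $G$ satisfies $\avd(G)\ge\frac7{10}\D$.
\end{thm}

Clearly $0.7\D$ exceeds the first two bounds in Theorem~\ref{old}. It exceeds the third by $0.01294\D-0.19815$, which is positive for $\D\ge16$.

Much of the work in \cite{ccjll} goes into extending Woodall's lemmas so that they count neighbors of degree up to about $\frac34\D$. We avoid this through a different first discharging rule, in which each vertex takes a prescribed amount from \emph{every} neighbor. Vizing's Adjacency Lemma then suffices for all vertices of degree at least $\D/2$. Any two of the remaining vertices miss a common color, and this makes recoloring easy. We need no brooms, no extremal choice of colorings, no numerical optimization and no separate ranges of $\D$.

Section 2 contains the lemmas, each with its origin, and Section 3 proves Theorem~\ref{main}. We write $N(v)$ and $d(v)$ for the neighborhood and the degree of a vertex $v$. Given $\phiv\in\C^\D(G-e)$, let $\phiv(v)$ be the set of colors on the edges at $v$, and let $\phibar(v)=\{1,\dots,\D\}\setminus\phiv(v)$ be the set of colors that $v$ \emph{misses}. An \emph{$(\alpha,\beta)$-chain} is a component of the spanning subgraph formed by the edges colored $\alpha$ or $\beta$. The one containing $v$ is denoted by $P_v(\alpha,\beta)$. If $v$ misses $\alpha$ or $\beta$, this chain is a path, possibly trivial, with $v$ as an end. To \emph{switch $(\alpha,\beta)$ at $v$} is to interchange the two colors on it. The result is again a coloring in $\C^\D(G-e)$.

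\section{Lemmas}

From now on $G$ is an edge-$\D$-critical graph. The following classical lemma is the only result we use without proof.

\begin{lem}[Vizing's Adjacency Lemma \cite{viz2}]\label{VAL}
If $uv\in E(G)$, then at least $\D-d(u)+1$ vertices of $N(v)\setminus\{u\}$ have degree $\D$.
\end{lem}

Call a vertex \emph{small} if its degree is less than $\D/2$, and let $s(v)$ be the number of small neighbors of $v$. Call $v$ \emph{free} if $s(v)=0$ and $d(v)\ge\frac34\D$. Lemma~\ref{VAL} gives $d(u)+d(v)\ge\D+2$ for every edge $uv$, so no two small vertices are adjacent.

Let $xy\in E(G)$ and $\phiv\in\C^\D(G-xy)$. Both $x$ and $y$ miss some color. They miss no common color, since otherwise $xy$ could be colored. If $x$ is small and $u\ne x$ is another small vertex, then
\begin{equation}\label{common}
|\phibar(x)\cap\phibar(u)|\ge\D-(d(x)-1)-d(u)\ge2 .
\end{equation}

The next lemma collects three recoloring facts, all special cases or variants of known ones. Part (a) comes from Vizing's fan argument. Part (b) follows from the lemma of Kostochka and Stiebitz on Kierstead paths with four vertices (see \cite{ss}). Part (c) is a form of Woodall's adjacency lemma \cite{w2}. We prove all three directly in Section~\ref{sec:proof}.

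\begin{lem}\label{recolor}
Let $x$ be a small vertex, $y\in N(x)$ and $\phiv\in\C^\D(G-xy)$.
\begin{itemize}
\item[(a)] Suppose that $u\in N(y)\setminus\{x\}$ misses a color of $\phibar(x)$, as it does if $u$ is small. Then $y$ misses the color $\phiv(yu)$ in some coloring in $\C^\D(G-xy)$ that agrees with $\phiv$ on the edges at $x$. In particular, $\phiv(yu)\in\phiv(x)$.
\item[(b)] If $w\in N(y)\setminus\{x\}$ and $\phiv(yw)\in\phibar(x)$, then every edge from $w$ to a small vertex has its color in $\phiv(x)$.
\item[(c)] If $z\in N(x)\setminus\{y\}$ and $\phiv(xz)\in\phibar(y)$, then $s(y)+s(z)\le d(x)$.
\end{itemize}
\end{lem}

Two consequences are used in the discharging. The first says that each small vertex has, in a fractional sense, two neighbors to itself. The calculation goes back to Woodall \cite{w2}; see also \cite[Claim 3.1]{ccjll}, and \cite{ham} for the weights $1/s(y)$.

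\begin{lem}\label{two}
If $x$ is small, then $\sum_{y\in N(x)}1/s(y)\ge2$.
\end{lem}

\begin{proof}
Choose $y\in N(x)$ with $p=s(y)$ as large as possible, and let $\phiv\in\C^\D(G-xy)$. Take one color missing at $y$, together with the $p-1$ colors on the edges from $y$ to small vertices other than $x$. By Lemma~\ref{recolor}(a), each of these $p$ colors is missing at $y$ in some coloring that agrees with $\phiv$ at $x$. Each therefore appears on an edge $xz$, and Lemma~\ref{recolor}(c), applied to that coloring, gives $1\le s(z)\le d(x)-p$. This accounts for $p$ neighbors of $x$. The other $d(x)-p$ have at most $p$ small neighbors each, so
\[
\sum_{v\in N(x)}\frac1{s(v)}\ge\frac{p}{d(x)-p}+\frac{d(x)-p}{p}\ge2.\qedhere
\]
\end{proof}

The second consequence is what rules out Woodall's example for large $\D$. It adapts the chain-counting argument of \cite[Claim 3.4]{ccjll}. There only neighbors of degree below about $\D/4$ are excluded, whereas we exclude all small neighbors.

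\begin{lem}\label{free}
If $x$ is small, then every $y\in N(x)$ has at least $\D-4d(x)$ free neighbors.
\end{lem}

\begin{proof}
We may assume $d(x)<\D/4$. Let $\phiv\in\C^\D(G-xy)$ and put
\[
A=\phibar(x),\qquad W=\{w\in N(y)\setminus\{x\}:\phiv(yw)\in A\}.
\]
Since $A\subseteq\phiv(y)$, we have $|W|=|A|=\D-d(x)+1>\frac34\D$. By Lemma~\ref{recolor}(a), no $w\in W$ misses a color of $A$, so $d(w)>\frac34\D$. Thus a vertex of $W$ is free unless it has a small neighbor. By Lemma~\ref{recolor}(b), the edges from $W$ to small vertices use only the $d(x)-1$ colors of $\phiv(x)$. It suffices to show that each $k\in\phiv(x)$ occurs on at most three of these edges, for then $W$ contains at least $|W|-3(d(x)-1)>\D-4d(x)$ free vertices.

Let $wu$ have color $k$, where $w\in W$ and $u\ne x$ is small. At most $d(u)-1$ colors of $A$ appear at $u$. Hence the number of colors $\alpha\in A\setminus\{\phiv(yw)\}$ missing at $u$ is at least
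\[
|A|-d(u)>|A|-\D/2>|A|/3 .
\]
For each such $\alpha$, the path $P_u(\alpha,k)$ contains $x$. Otherwise, switching $(\alpha,k)$ at $u$ would give $wu$ the color $\alpha\in A$ without changing $yw$ or any edge at $x$, contrary to Lemma~\ref{recolor}(b). As $x$ misses $\alpha$, the ends of this path are $x$ and $u$.

So $u$ is the far end of more than a third of the $|A|$ paths $P_x(\alpha,k)$ with $\alpha\in A$. There are therefore at most two such vertices $u$, and each lies on just one edge of color $k$. Together with the edge of color $k$ at $x$, this gives at most three edges.
\end{proof}

\subsection{Proof of Lemma \ref{recolor}}\label{sec:proof}

In any coloring in $\C^\D(G-xy)$, if $x$ misses $\alpha$ and $y$ misses $\beta$, then $P_y(\alpha,\beta)$ is a path from $y$ to $x$. Otherwise we could switch $(\alpha,\beta)$ at $y$ and give $xy$ the color $\alpha$. The inner vertices of this path see both colors, so we obtain the following.
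\begin{itemize}
\item[$(*)$] If $x$ misses $\alpha$, $y$ misses $\beta$, and $v\notin\{x,y\}$ misses $\alpha$ or $\beta$, then switching $(\alpha,\beta)$ at $v$ changes no edge at $x$ or $y$.
\end{itemize}
Put $A=\phibar(x)$. Every switch below is of the kind described in $(*)$, so $x$ misses exactly the colors of $A$ throughout. By (\ref{common}), at every stage each small vertex misses at least two colors of $A$.

\medskip\noindent\textbf{Proof of (a).}
Choose $\alpha\in A\cap\phibar(u)$ and $\beta\in\phibar(y)$. Switch $(\alpha,\beta)$ at $u$. Both $u$ and $y$ now miss $\beta$, so we may recolor $yu$ with $\beta$. Then $y$ misses the former color of $yu$, which consequently is not in $A$.

\medskip\noindent\textbf{Proof of (b).}
Let $\gamma=\phiv(yw)\in A$, and suppose that $u$ is a small neighbor of $w$ with $\delta=\phiv(wu)\in A$. Then $u\notin\{x,y\}$ and $\delta\ne\gamma$. Fix $\beta\in\phibar(y)$.

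Choose $\alpha\in A$ missing at $u$. Switch $(\alpha,\beta)$ at $u$, and then $(\beta,\gamma)$ at $u$. Now $u$ misses $\gamma$, and $wu$ still has color $\delta$. Next choose $\alpha'\in A\setminus\{\gamma\}$ missing at $u$. Switch $(\alpha',\beta)$ at $u$, and then $(\beta,\delta)$ at $u$. Now $wu$ has color $\beta$, and $u$ still misses $\gamma$. By $(*)$, $yw$ still has color $\gamma$ and $y$ still misses $\beta$. Hence $P_y(\gamma,\beta)$ is the path $ywu$, which does not end at $x$, a contradiction.

\medskip\noindent\textbf{Proof of (c).}
Let $\beta=\phiv(xz)$. Moving the color $\beta$ from $xz$ to $xy$ gives a coloring of $G-xz$ in which $x$ still misses exactly $A$. Applying (a) to this coloring and to $\phiv$, we see that
\begin{equation}\label{noA}
\text{no edge from $y$ or $z$ to a small vertex other than $x$ has a color in $A$.}
\end{equation}
There are $s(y)+s(z)-2$ such edges, and none has color $\beta$. Their colors thus lie in $\phiv(x)\setminus\{\beta\}$, a set of size $d(x)-2$. It remains to show that these colors are distinct.

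Suppose that $yu$ and $zv$ have the same color $k$, where $u,v\ne x$ are small. Recolor $yu$ with $\beta$ as in the proof of (a). Now $y$ misses $k$, and $zv$ still has color $k$. Choose $\alpha\in A$ missing at $v$ and switch $(\alpha,k)$ at $v$, so that $zv$ receives color $\alpha$. Then choose $\alpha'\in A\setminus\{\alpha\}$ missing at $u$ and switch $(\alpha',k)$ at $u$. This leaves $zv$ unchanged and makes $u$ miss $k$. By $(*)$, $y$ still misses $k$, so we may give $yu$ its old color $k$.

In the resulting coloring $y$ again misses the color $\beta$ of $xz$, so (\ref{noA}) holds for this coloring too. But $zv$ has the color $\alpha\in A$, a contradiction. \qed

\section{Proof of Theorem \ref{main}}

Give each vertex $v$ the charge $d(v)$. For $1\le t\le\D$, let
\[
f(t)=\min\Big\{\frac12,\ \frac{\D-t}{2t}\Big\}.
\]
This function is nonincreasing, equals $\frac12$ for $t\le\D/2$, and vanishes at $t=\D$. Apply the following rules in order.
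\begin{itemize}
\item \textbf{Rule 1.} Every vertex $v$ takes $f(d(v))$ from each of its neighbors.
\item \textbf{Rule 2.} Every free vertex gives $\frac1{20}$ to each of its neighbors.
\item \textbf{Rule 3.} Every vertex $y$ with $s(y)>0$ keeps $\frac7{10}\D$ and divides the rest of its charge equally among its small neighbors.
\end{itemize}
(Passing charge to vertices of low degree along edges between vertices of high degree, as Rules 2 and 3 do, is also a feature of \cite{cmsw}.) Let $M_i(v)$ be the charge of $v$ after Rule $i$. The total charge does not change, so it suffices to prove $M_3(v)\ge\frac7{10}\D$ for every $v$.

Under Rule 1, a vertex $v$ receives $d(v)/2$ if it is small, and $(\D-d(v))/2$ otherwise. Let $r$ be the least degree of a neighbor of $v$. By Lemma~\ref{VAL}, fewer than $d(v)+r-\D$ neighbors of $v$ have degree less than $\D$. Hence under Rule 1 the vertex $v$ loses at most
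\begin{equation}\label{loss}
(d(v)+r-\D)\,f(r).
\end{equation}
We shall twice use the inequality
\begin{equation}\label{quad}
(2r-\D)(\D-r)\le\tfrac15\,r\D ,
\end{equation}
which holds because $r\D-5(2r-\D)(\D-r)=(3r-2\D)^2+(\D-r)^2$.

\begin{cla}\label{c1}
If $v$ is not small and $s(v)=0$, then $M_3(v)\ge\frac7{10}\D$.
\end{cla}

\begin{proof}
Here $r\ge\D/2$, so (\ref{loss}) gives
\[
M_1(v)\ge\frac{\D+d(v)}2-\frac{(d(v)+r-\D)(\D-r)}{2r}
=\frac34\D+\frac{(2r-\D)(r+2d(v)-2\D)}{4r}.
\]
If $v$ is free, then $r+2d(v)\ge2\D$. So $M_1(v)\ge\frac34\D$, and $v$ later loses at most $\frac1{20}\D$. If $v$ is not free, it loses nothing after Rule 1. Since $2d(v)\ge\D$, inequality (\ref{quad}) then gives
\[
M_1(v)\ge\frac34\D-\frac{(2r-\D)(\D-r)}{4r}\ge\frac7{10}\D.\qedhere
\]
\end{proof}

\begin{cla}\label{c2}
If $y$ has a small neighbor $x$, then $M_2(y)\ge\frac7{10}\D+\frac7{20}(\D-2d(x))$. In particular, the amount that $y$ divides under Rule 3 is positive, and $M_3(y)=\frac7{10}\D$.
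\end{cla}

\begin{proof}
The vertex $y$ is neither small nor free, and its least neighbor degree satisfies $r\le d(x)$. By (\ref{loss}),
\[
M_1(y)\ge\frac{\D+d(y)}2-\frac{d(y)+d(x)-\D}2=\D-\frac{d(x)}2 .
\]
By Lemma~\ref{free}, Rule 2 adds at least $\frac1{20}(\D-4d(x))$. The sum is $\frac{21}{20}\D-\frac7{10}d(x)$, as claimed.
\end{proof}

\begin{cla}\label{c3}
If $x$ is small, then $M_3(x)\ge\frac7{10}\D$.
\end{cla}

\begin{proof}
No neighbor of $x$ is small, so $r\ge\D/2$. Since $2d(x)<\D$, we have
\[
d(x)+r-\D\le d(x)-\frac{2d(x)}{\D}(\D-r)=d(x)\,\frac{2r-\D}{\D}.
\]
By (\ref{loss}) and (\ref{quad}), under Rule 1 the vertex $x$ loses at most
\[
d(x)\,\frac{(2r-\D)(\D-r)}{2r\D}\le\frac{d(x)}{10}.
\]
Hence $M_1(x)\ge\frac32d(x)-\frac1{10}d(x)=\frac75d(x)$, and $x$ loses nothing afterwards. By Claim~\ref{c2} and Lemma~\ref{two},
\[
M_3(x)\ge\frac75d(x)+\frac7{20}(\D-2d(x))\sum_{y\in N(x)}\frac1{s(y)}
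\ge\frac75d(x)+\frac7{10}(\D-2d(x))=\frac7{10}\D.\qedhere
\]
\end{proof}

The three claims cover every vertex, so $\avd(G)\ge\frac7{10}\D$. This proves Theorem~\ref{main}, and with it Theorem~\ref{old}. \qed

\begin{thebibliography}{99}

\bibitem{cc1} Y. Cao and G. Chen, On the average degree of edge chromatic critical graphs, \emph{J. Combin. Theory Ser. B} 147 (2021).

\bibitem{cc2} Y. Cao and G. Chen, On the average degree of edge chromatic critical graphs II, \emph{J. Combin. Theory Ser. B} 145 (2020).

\bibitem{ccjll} Y. Cao, G. Chen, S. Jiang, H. Liu and F. Lu, Average degrees of edge-chromatic critical graphs, arXiv:1708.01279 (2017).

\bibitem{ham} Y. Cao, G. Chen, S. Jiang, H. Liu and F. Lu, Hamiltonicity of edge-chromatic critical graphs, arXiv:1708.08921 (2017).

\bibitem{cfs} G. Chen, F. Folz and S. Shan, Sharp bounds for the Overfull Conjecture in graphs and multigraphs, arXiv:2611.32763 (2026).

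\bibitem{cmsw} G. Chen, Y. Ma, Y. Su and S. Wang, A proof of the Average Degree Conjecture for edge-$\D$-critical multigraphs, arXiv:2612.36080 (2026).

\bibitem{fs} S. Fiorini, Some remarks on a paper by Vizing on critical graphs, \emph{Math. Proc. Cambridge Philos. Soc.} 77 (1975), 475--483.

\bibitem{hd} D. Haile, Bounds on the size of critical edge-chromatic graphs, \emph{Ars Combin.} 53 (1999), 85--96.

\bibitem{sz} D. P. Sanders and Y. Zhao, On the size of edge chromatic critical graphs, \emph{J. Combin. Theory Ser. B} 86 (2002), 408--412.

\bibitem{ss} M. Stiebitz, D. Scheide, B. Toft and L. M. Favrholdt, \emph{Graph Edge Coloring: Vizing's Theorem and Goldberg's Conjecture}, Wiley, 2012.

\bibitem{viz1} V. G. Vizing, On an estimate of the chromatic class of a $p$-graph (in Russian), \emph{Diskret. Analiz} 3 (1964), 25--30.

\bibitem{viz2} V. G. Vizing, Critical graphs with a given chromatic class (in Russian), \emph{Diskret. Analiz} 5 (1965), 9--17.

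\bibitem{viz3} V. G. Vizing, Some unsolved problems in graph theory (in Russian), \emph{Uspekhi Mat. Nauk} 23 (1968), 117--134.

\bibitem{w1} D. R. Woodall, The average degree of an edge-chromatic critical graph, \emph{Discrete Math.} 308 (2008), 803--819.

\bibitem{w2} D. R. Woodall, The average degree of an edge-chromatic critical graph II, \emph{J. Graph Theory} 56 (2007), 194--218.

\bibitem{two} \emph{Two lower bounds on the average degree of edge-chromatic critical graphs}, preprint, arXiv:2612.42530.

\end{thebibliography}

\end{document}
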